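\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{applemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\La}{\Lambda}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bR}{\mathbf R}
\newcommand{\bJ}{\mathbf J}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\rH}{\mathrm H}
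\newcommand{\rC}{\mathrm C}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title{Higher Chern classes of unramified Iwasawa modules over CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an imaginary quadratic field, Bleher, Chinburg, Greenberg, Kakde, Pappas, Sharifi
and Taylor computed the sum of the second Chern classes of two reflected eigenspaces of
the unramified Iwasawa module, assuming that both are pseudo-null. Away from trivial
zeros, we prove the corresponding formula in codimension $d+1$ for every CM field of
degree $2d$ in which $p$ splits completely, and we separate its two terms. The Fitting
ideals and isomorphism classes of the two eigenspaces are obtained with no
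pseudo-nullity hypothesis. The input consists of characteristic power series with tame
level, which are Katz $p$-adic $L$-functions under the main conjecture. We also compute
the cycle of a Steinberg symbol of $d+1$ such functions, and we prove a Wronskian
formula valid at all odd ordinary primes.
\end{abstract}

\maketitle

\section{Introduction}

A main conjecture identifies the divisor of a $p$-adic $L$-function with the first Chern
class of a torsion module over an Iwasawa algebra $\La$. Here the $m$th Chern class of a
module $V$ supported in codimension at least $m$ is the cycle
$c_m(V)=\sum\length(V_\fq)[\fq]$, summed over the primes of height $m$. Let $X$ be the
unramified Iwasawa module over a tower containing all $\Z_p$-extensions of a number
field $E$. Greenberg's conjecture predicts that $c_1(X)=0$, so information about $X$ has
to be sought in higher codimension.

The first such result is due to Bleher, Chinburg, Greenberg, Kakde, Pappas, Sharifi and
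Taylor. Let $p$ be odd, let $\psi$ be a character of $G_E$ of finite order prime to $p$,
and write $X^+=X^\psi$ and $X^-=(X^{\omega\psi^{-1}})^\iota(1)$. Suppose that $E$ is
imaginary quadratic, that $p=\fp\bar\fp$ splits, and that $X^+$ and $X^-$ are
pseudo-null. Then \cite[Theorem 5.2.5]{BCG} states that
\begin{equation}\label{eq:old}
 c_2\bigl(\La/(\cL_\fp,\cL_{\bar\fp})\bigr)=c_2(X^+)+c_2(X^-),
\end{equation}
where $\cL_\fp$ and $\cL_{\bar\fp}$ are the Katz $p$-adic $L$-functions, up to units.

For CM fields, \cite[Theorem C]{EP} gives a similar formula, again in codimension two,
for the modules ramified at the primes common to two adjacent CM types. For other
collections of CM types, the formulas of \cite{EP} and their refinements by Kataoka
\cite{Ka2} involve quotients of exterior powers of Iwasawa modules. Lei and Palvannan
\cite{LP} treated elliptic curves. These results do not determine a Chern class of $X$
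itself when $[E:\mathbb Q]>2$, and they do not separate the two terms of
\eqref{eq:old}. We address both problems.

\subsection{Results.}

Let $E$ be a CM field of degree $2d$ that is ordinary at $p$. As in \cite{EP}, we attach
to a $p$-adic CM type $\Sigma$ a characteristic power series $\cL_\Sigma$ of the
$\psi$-part of the $\Sigma$-ramified Iwasawa module. Our formulas hold outside the locus
$\cZ\subset\operatorname{Spec}\La$ of trivial zeros. This locus has codimension at least
two, and it is empty if $\psi$ differs from $1$ and $\omega$ on every decomposition
group above $p$. Outside $\cZ$, each component of the support of $X^\pm$ has codimension
at most $d+1$, so the natural counterpart of $c_2$ is $c_{d+1}$.

Suppose that $p$ splits completely. By twisting $\psi$ at $k$ auxiliary primes and
differentiating, one obtains polynomials $\bL_\Sigma\in\La[t_1,\dots,t_k]$ with constant
terms $\cL_\Sigma$. Once enough primes are used, the scheme of common zeros of all the
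$\bL_\Sigma$ has codimension at least $d+1$ along $t=0$. Let $c_{d+1}^{\rm an}$ be the
intersection of its codimension $d+1$ cycle with $t=0$. This counts the common zeros of
the $\cL_\Sigma$ that persist under the deformation. Our main result,
Theorem \ref{thm:main}, shows that the intersection is proper exactly when $X^+$ and
$X^-$ have codimension at least $d+1$, and that then
\begin{equation}\label{eq:new}
 c_{d+1}^{\rm an}=c_{d+1}(X^+)+c_{d+1}(X^-).
\end{equation}
For $d=1$ this is \eqref{eq:old}.

The theorem says more, even for $d=1$. Near each point of $t=0$ the deformed cycle has
at most two branches, one for each term of \eqref{eq:new}. With no hypothesis on the
codimension of $X^\pm$, the ideals $\fP^\pm$ of the branches satisfy
\[
 \fP^+|_{t=0}=\Fitt(X^+),\qquad \fP^-|_{t=0}=\Fitt(X^-),
\]
and an explicit formula recovers the modules $X^\pm$ themselves.

We prove two complements. The first, Theorem \ref{thm:symbol}, uses no auxiliary primes.
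Let $\Sigma_0,\dots,\Sigma_d=\bar\Sigma_0$ be CM types, each differing from the next in
one prime. The cycle $c_{d+1}(\La/(\cL_{\Sigma_0},\dots,\cL_{\Sigma_d}))$, which has the
characteristic symbol $\{\cL_{\Sigma_0},\dots,\cL_{\Sigma_d}\}^{\pm1}$, is the sum of
$c_{d+1}(X^+)$, $c_{d+1}(X^-)$ and $2^d-2$ further effective cycles given by Fitting
ideals of Iwasawa modules.

The second, Theorem \ref{thm:wronskian}, holds at every odd ordinary prime and uses only
one CM type and its conjugate. For $d=1$ it reads
\begin{equation}\label{eq:wr}
 \Fitt(X^+)\Fitt(X^-)=
 \bigl(\cL_\fp\bL_{\bar\fp}'(0)-\cL_{\bar\fp}\bL_\fp'(0)\bigr),
\end{equation}
where the right side is generated by the Wronskians of all one-variable deformations.

\subsection{Outline of the proof.}

A single $(n+2d)\times(n+d)$ matrix $M$ governs everything. Its first $n$ rows present
$X^+$, its transpose presents $X^-$, and the $\cL_\Sigma$ are among its maximal minors.
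Each auxiliary prime perturbs $M$ by a matrix of rank one. A reciprocity computation
identifies the column and the row of this matrix with the two components of a Frobenius
element. By the Chebotarev theorem, the perturbed matrix can therefore be made generic.
For a generic matrix, the minors indexed by CM types vanish on exactly two components of
codimension $d+1$. Both are Cohen--Macaulay, so they specialize to $t=0$ without error
terms.

Differentiation at auxiliary primes goes back to Kolyvagin and Rubin. Kurihara \cite{Ku}
used it to compute higher Fitting ideals of the modules in the classical main
conjecture, and Ohshita \cite{Oh} treated elliptic units. Limits over sequences of
auxiliary primes are familiar from Taylor--Wiles patching and appear in
\cite{Sw,An}. The module $Y$ below is that of \cite[\S5.6]{NSW}. The decomposition of
an ideal of adjacent minors that underlies Theorem \ref{thm:symbol} is due to
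Ho\c{s}ten and Sullivant \cite{HS}; we derive the form we need from Fulton's work
\cite{Fu}.

\subsection{Limitations.}

Greenberg's conjecture is not proved here. Our theorems are unconditional statements
about characteristic elements. For $d=1$ and $p\ge5$, all of these elements are known to
be Katz $p$-adic $L$-functions (Remark \ref{rem:katz}). For $d\ge2$ that identification
is the main conjecture for CM fields, which is needed for $\psi$ in
Theorem \ref{thm:symbol} and in its equivariant form in the other two theorems. Along
$\cZ$ we prove only Theorem \ref{thm:wronskian}(b) and Remark \ref{rem:trivial}.

\subsection{Organization of the paper.}

Section \ref{s:modules} constructs $M$, and Section \ref{s:def} deforms it. The theorems
are proved in Section \ref{s:main}. The Appendix contains the commutative algebra.

\section{Unramified Iwasawa modules}\label{s:modules}

\subsection{The general setup}

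Let $p$ be an odd prime and $E$ a CM field of degree $2d$. We assume that every prime
over $p$ of the maximal totally real subfield splits in $E$. Let $S_p$ be the set of
primes of $E$ over $p$. A CM type is a subset $\Sigma$ with
$S_p=\Sigma\sqcup\bar\Sigma$.

Let $\psi$ be a $p$-adic character of $G_E$ of finite order prime to $p$, with fixed
field $E_\psi$. Set $F=E_\psi(\mu_p)$, and let $K$ be the compositum of $F$ and all
$\Z_p$-extensions of $E$. Write $\mathcal G=\Gal(K/E)=\Delta\times\Gamma$ with
$\Gamma=\Gal(K/F)$. Put $\Omega=\Z_p[\![\mathcal G]\!]$, $\mathcal O=\Z_p[\psi]$ and
$\La=\mathcal O[\![\Gamma]\!]$, and let $Q$ be the fraction field of $\La$. Let $\chi$
be the cyclotomic character and $\omega=\chi|_\Delta$. Define
$\Psi^\pm\colon\mathcal G\to\La^\times$ by
\[
 \Psi^+(\delta\gamma)=\psi(\delta)\gamma,\qquad \Psi^-=\chi\cdot(\Psi^+)^{-1}.
\]
Each identifies $\La$ with a direct factor of $\Omega$. For an $\Omega$-module $V$ we
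set $V^\pm=V\otimes_{\Omega,\Psi^\pm}\La$, and we write $x^\pm$ for the image of
$x\in V$.

Let $S$ consist of $S_p$ and the primes ramified in $F/E$. Put $\Pi=G_{E,S}$, and fix
decomposition groups $\Pi_v\subset G_E$ for $v\in S$. For $T\subset S$, let $X_T$ be the
Galois group of the maximal abelian pro-$p$ extension of $K$ unramified outside $T$. Set
$X=X_\varnothing$ and $\fX=X_S$. At $v\in S-S_p$ both $\psi$ and $\omega\psi^{-1}$ are
ramified. The local homology and cohomology groups used below therefore vanish there,
and $\fX^\pm=X_{S_p}^\pm$.

Let $\cL_\Sigma$ generate the characteristic ideal of $X_\Sigma^+$, understood to be
zero for a module of positive rank. In fact $\cL_\Sigma\neq0$ by
\cite[Theorem 1.2.2]{HT}; we need this only for the Wronskian formula.

\begin{definition}
For $v\in S_p$, let $I_v^\pm$ be the ideal generated by the $\Psi^\pm(g)-1$ with
$g\in\Pi_v$. The locus $\cZ$ of \emph{trivial zeros} is the set of primes of $\La$ that
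contain some $I_v^+$ or $I_v^-$.
\end{definition}

The image of $\Pi_v$ in $\Gamma$ has rank at least two. Indeed, $\chi$ is infinitely
ramified at $v$, whereas a Hecke character whose infinity type is a suitable CM type is
finitely ramified at $v$ and of infinite order on $\Pi_v$. Hence $\cZ$ has codimension
at least two. Outside $\cZ$, inertia and decomposition groups at $v$ generate the same
submodule of $\fX^\pm$, since $I_v^\pm$ kills the quotient.

\subsection{Presentations}\label{ss:pres}

Let a profinite group $P$ act on a compact local ring $R$ through a character $\Phi$.
Let $\rC_\bullet(P,R)$ be the completed inhomogeneous chain complex, so that continuous
cochains are the continuous $R$-linear maps on it. The module
$Y(P,R)=\rC_1/\partial\rC_2$ is generated by symbols $[g]$, subject to
$[gh]=[g]+\Phi(g)[h]$. The map $\partial[g]=\Phi(g)-1$ on it has kernel $\rH_1(P,R)$.
Galois groups will act on $\La$ through $\Psi^+$.

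Put $Y=Y(\Pi,\La)$. By Shapiro's lemma, $\rH_1(\Pi,\La)=\fX^+$. The higher homology
vanishes, because $\mathrm{cd}_p\,\Pi\le2$ and weak Leopoldt holds for $K$
\cite[10.3.25]{NSW}. Thus $\rC_{\bullet\ge1}$ is a projective resolution of $Y$. It
follows that the finitely generated module $Y$ has projective dimension at most one and
that $\Ext^1_\La(Y,\La)=\rH^2(\Pi,\La)$. Its rank is $d+1$, by the global Euler
characteristic formula.

Fix a prime $\fq\notin\cZ$. For $v\in S_p$ we have $\rH_0(\Pi_v,\La)=\La/I_v^+$ and, by
Tate duality, $\rH^2(\Pi_v,\La)=\La/I_v^-$. Both vanish at $\fq$. Hence
$U_v=\rH_1(\Pi_v,\La)$ is free of rank $[E_v:\mathbb Q_p]$ at $\fq$, with dual
$\rH^1(\Pi_v,\La)_\fq$. A \emph{frame at $\fq$} consists of local chains
$u_j\in\rC_1(\Pi_{v(j)},\La)$, for $0\le j\le2d$ and $v(j)\in S_p$, such that
\begin{itemize}
\item $\partial u_0\notin\fq$, and
\item $u_1,\dots,u_{2d}$ are cycles forming a basis of $\bigoplus_{v\in S_p}(U_v)_\fq$.
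\end{itemize}

Choose a frame, and choose $g_1,\dots,g_n\in G_E$ with $n\ge1$ such that the $[g_i]$ and
the $u_j$ generate $Y$. The module of relations is free of rank $n+d$. Writing
$\mathbf g=([g_i])_i$ and $\mathbf u=(u_j)_{j\ge1}$ as row vectors, we may express a
basis of the relations as
\begin{equation}\label{eq:rel}
 \mathbf gA+\mathbf uB+u_0B_0=\partial w,\qquad w\in\rC_2(\Pi,\La)^{n+d}.
\end{equation}
Here $A$, $B$ and $B_0$ have $n$, $2d$ and $1$ rows. Let $B_j$ be the $j$th row of $B$,
and set
\[
 M=\begin{pmatrix}A\\B\end{pmatrix}.
\]
For $T\subset S_p$, the matrix $M_T$ consists of $A$ and the rows $B_j$ with $j\geq 1$
and $v(j)\in T$. We use the same notation for other matrices with $n+2d$ rows. A
superscript $\mathsf t$ denotes the transpose.

For a quotient $Z$ of $\La$, the group $\rH^2_c(\Pi,Z)$ consists of the pairs
$(f,(f_v)_{v\in S})$, with $f$ a $2$-cocycle on $\Pi$ and $f|_{\Pi_v}=df_v$, modulo the
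pairs $(dh,(h+dz_v)_v)$. Poitou--Tate duality \cite[\S5.4]{Ne} makes it dual to
$\rH^1(\Pi,\mathrm{Hom}(Z,\mu_{p^\infty}))$. We fix a generator $\zeta$ of $\Z_p(1)$.
Then $\rH^2_c(\Pi,\La)=\fX^-$, with $\sigma^-$ corresponding to the functional
$b\mapsto b(\sigma)(1)$. Define
\[
 \rho\colon\rH^2_c(\Pi,Z)\to\coker(A^{\mathsf t})\otimes Z,\qquad
 \rho(f,(f_v))=f(w)-\sum_{j=0}^{2d}f_{v(j)}(u_j)B_j.
\]
This is well defined. Applying $\partial$ to \eqref{eq:rel} gives
$(\partial\mathbf g)A+(\partial u_0)B_0=0$, so a coboundary is sent to
$(h(\mathbf g)+z_{v(0)}\partial\mathbf g)A$.

\begin{proposition}\label{prop:pres}
After localization at $\fq$, the map $\rho\colon\fX^-\to\coker A^{\mathsf t}$ is an
isomorphism, and for every $T\subset S_p$ we have
\[
 \coker M_T\cong X_T^+,\qquad \coker M_T^{\mathsf t}\cong X^-_{S_p-T}.
\]
In particular, $A$ presents $X_\fq^+$, the matrix $M^{\mathsf t}$ presents $X_\fq^-$,
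and $\det M_\Sigma$ generates $\cL_\Sigma\La_\fq$.
\end{proposition}

\begin{proof}
We localize at $\fq$ throughout. Since $\partial u_0$ is a unit, we have
$\coker M=Y/\La u_0=\fX^+$. Deleting the rows belonging to $v$ kills the image of $U_v$,
which gives the claim on $\coker M_T$.

The row $B_0$ is a combination of the rows of $A$, so $f\mapsto f(w)$ identifies
$\rH^2(\Pi,\La)=\Ext^1(Y,\La)$ with $\coker M^{\mathsf t}$. Each class in
$\rH^1(\Pi,\La)$ has a unique representative vanishing on $u_0$, and evaluating it on
the other generators identifies $\rH^1(\Pi,\La)$ with $\ker M^{\mathsf t}$. We obtain a
diagram with exact rows, commutative up to sign:
\[
\begin{array}{ccccccccc}
\rH^1(\Pi,\La)&\to&\bigoplus_v\rH^1(\Pi_v,\La)&\to&\fX^-&\to&\rH^2(\Pi,\La)&\to&0\\
\downarrow\wr&&\downarrow\wr&&\downarrow\rho&&\downarrow\wr\\
\ker M^{\mathsf t}&\to&\La^{2d}&\to&\coker A^{\mathsf t}&\to&\coker M^{\mathsf t}&\to&0.
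\end{array}
\]
The second vertical map is evaluation on the $u_j$. By the five lemma $\rho$ is an
isomorphism. By local duality, the image of $\rH^1(\Pi_v,\La)$ in $\fX^-$ is generated
by the decomposition groups at $v$, and $\rho$ carries it to the span of the $B_j$
belonging to $v$. This gives the claim on $\coker M_T^{\mathsf t}$.
\end{proof}

Both $A$ and $M^{\mathsf t}$ have $d$ more columns than rows. Hence every minimal prime
of $X^\pm$ outside $\cZ$ has height at most $d+1$ \cite[Theorem 2.1]{BV}.

\section{Tame deformations of $p$-adic $L$-functions}\label{s:def}

\subsection{Auxiliary primes}

Let $K_N\subset K$ be the fixed field of $\Gamma^{p^N}$. It contains $\mu_{p^N}$. Let
$\mathfrak b_N\subset\La$ be generated by $p^N$ and the $\gamma^{p^N}-1$ for
$\gamma\in\Gamma$.

\begin{definition}
An \emph{auxiliary datum} $\fn$ of level $N$ consists of distinct primes
$\fl_1,\dots,\fl_k\notin S$ of $E$ that split completely in $K_N$, a prime of $\bar E$
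above each, and characters $\eta_i\colon G_E\to\Z/p^N$. We require that $\eta_i$ map
inertia at $\fl_i$ onto $\Z/p^N$, be unramified elsewhere, and be trivial on the
decomposition groups at $S$ and at the $\fl_j$ with $j\ne i$.
\end{definition}

We write $\eta=(\eta_i)\colon G_E\to G$, where $G\cong(\Z/p^N)^k$ is written
multiplicatively. Let $K_\fn$ be the compositum of $K$ with the fixed field of $\eta$,
so that $\Gal(K_\fn/E)=\mathcal G\times G$. Put $\Pi_\fn=G_{E,S\cup\fn}$. At the chosen
prime above $\fl_i$, let $\tau_i$ be an inertia element with $p$-adic tame character
$\zeta$, and let $\phi_i$ be an arithmetic Frobenius element with $\eta(\phi_i)=1$. Set
\[
 s_i=\eta(\tau_i)-1\in\La[G],\qquad q_i=N\fl_i,\qquad P_i=q_i-\Psi^+(\phi_i).
\]
The $P_i$ are nonzero elements of $\mathfrak b_N$.

Let $\mathfrak a\subset\Omega$ be the product of the ideals $(g-1)_{g\in\mathcal G}$ and
$(g-\chi(g))_{g\in\mathcal G}$. Both $\Psi^\pm(\mathfrak a)$ contain $I_v^+I_v^-$, so
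they are the unit ideal outside $\cZ$.

\begin{lemma}\label{lem:cheb}
Let $\fn$ be a datum of level $N$, possibly empty, and let $\sigma\in\mathfrak a\fX$.
Then $\fn$ can be enlarged by a prime whose Frobenius element is arbitrarily close in
$\Pi$ to a lift of $\sigma$.
\end{lemma}

\begin{proof}
Let $\fX'$ be the $(S\cup\fn)$-ramified Iwasawa module over $K$. Lift $\sigma$ to
$\mathfrak a\fX'$, and then to $\tilde\sigma\in G_K$. On $G_K$, the $\eta_i$ and the
cocycles $\Pi_\fn\to\mu_{p^N}$ are equivariant homomorphisms that factor through $\fX'$.
They therefore vanish at $\tilde\sigma$. The group $\rH^1(\Pi_\fn,\mu_{p^N})$ is finite.
By the Chebotarev theorem, there is a prime $\fl$ with Frobenius as close to
$\tilde\sigma$ as we wish, which splits in $K_N$ and at which the $\eta_i$ and all
classes of $\rH^1(\Pi_\fn,\mu_{p^N})$ are trivial.

Consider the characters $G_E\to\Z/p^N$ that are trivial at $S\cup\fn$ and unramified
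outside $\fl$. By Poitou--Tate duality, their image in
$\rH^1(E_\fl,\Z/p^N)/\rH^1_{\rm ur}\cong\Z/p^N$ is the orthogonal complement of the
image of $\rH^1(\Pi_\fn,\mu_{p^N})$. It is thus the whole group, which provides the new
character.
\end{proof}

\subsection{Characteristic elements}

We keep the frame and the presentation of Subsection \ref{ss:pres}. Let
$Y_\fn=Y(\Pi_\fn,\La)$ and $Y'_\fn=Y(\Pi_\fn,\La[G])$, where $\Pi_\fn$ acts on $\La[G]$
through $\Psi^+\eta$. Since $\rH_2(\Pi,\La)=0$, the localization sequence for
$S\subset S\cup\fn$ gives an exact sequence
\begin{equation}\label{eq:gysin}
 0\to\bigoplus_i(\La/P_i)\,[\tau_i]\to Y_\fn\to Y\to0.
\end{equation}
Hence there is a $k\times(n+d)$ matrix $D$, with rows $D_i$, such that
\begin{equation}\label{eq:reln}
 \mathbf gA+\mathbf uB+u_0B_0+\sum_i[\tau_i]D_i=0,\qquad P_i[\tau_i]=0
\end{equation}
is a complete set of relations for $Y_\fn$. The same elements generate $Y'_\fn$, and
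$\mathrm{Tor}_1^{\La[G]}(Y'_\fn,\La)=\rH_2(\Pi_\fn,\La)=0$. By Nakayama's lemma, any
lifts of the $n+d+k$ relations \eqref{eq:reln} to relations in $Y'_\fn$ form a complete
set. We lift the first $n+d$ arbitrarily. For the others we use the tame relation
$\phi_i\tau_i=\tau_i^{q_i}\phi_i$. As $q_i\equiv1\bmod p^N$, it yields
\begin{equation}\label{eq:tame}
 \Bigl(\sum_{a=0}^{q_i-1}(1+s_i)^a-\Psi^+(\phi_i)\Bigr)[\tau_i]+s_i[\phi_i]=0,
\end{equation}
in which we express $[\phi_i]$ through the generators.

Let $M'_\Sigma$ be the square matrix obtained from this presentation of $Y_\fn'$ by
deleting the row of $u_0$ and the rows of the cycles $u_j$ with $v(j)\in\bar\Sigma$. Let
$\kappa_\Sigma\in\La$ be the product of $\partial u_0$ and a characteristic power series
of the quotient of $\bigoplus_{v\in\bar\Sigma}U_v$ by those cycles. It does not lie in
$\fq$ and does not depend on $\fn$. Finally, let $X_{\Sigma,\fn}^+$ be the $\psi$-part
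of the $(\Sigma\cup\fn)$-ramified Iwasawa module over $K_\fn$.

\begin{lemma}\label{lem:char}
There is a unique principal ideal $(\cL_{\Sigma,\fn})$ of $\La[G]$ that agrees with
$\Fitt_{\La[G]}(X^+_{\Sigma,\fn})$ at every height one prime of $\La$. It is generated
by $\kappa_\Sigma^{-1}\det M'_\Sigma$.
\end{lemma}

\begin{proof}
The ideal generated by $x\in\La[G]$ is isomorphic to
$\La\otimes_{\mathcal O}\mathcal O'$, where $\mathcal O'$ is the image of
$\mathcal O[G]$ under the product of the characters of $G$ not killing $x$. It is
therefore free over $\La$, hence determined by its localizations in height one. This
proves uniqueness.

For $y_0,\dots,y_d\in Y'_\fn$, let $\Theta(y_0,\dots,y_d)$ be the determinant of the
presentation matrix augmented by coordinate vectors of the $y_j$. This alternating form
generates the Fitting ideal of $Y'_\fn/(y_0,\dots,y_d)$. It vanishes if all
$\partial y_j=0$: the augmented matrix is then killed by the row of boundaries of the
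generators, which contains the non-zero-divisor $\partial u_0$. Now
$\det M'_\Sigma=\pm\Theta(u_0,(u_j)_{v(j)\in\bar\Sigma})$. By the vanishing just noted,
its quotient by $\partial u_0$ does not depend on $u_0$. By multilinearity,
$\kappa_\Sigma^{-1}\Theta(u_0,(u_j)_{v(j)\in\bar\Sigma})$ then changes only by a unit of
$\La$ when the frame is replaced by a frame at any other prime outside $\cZ$.

For a frame at a height one prime, $\kappa_\Sigma$ is a unit at that prime, and the
quotient of $Y'_\fn$ by $u_0$ and these $u_j$ is $X^+_{\Sigma,\fn}$ there. So our
element of $Q[G]$ generates the Fitting ideal at every height one prime. In particular
it lies in $\La[G]$.
\end{proof}

Let $I\subset\{1,\dots,k\}$. On setting $s_j=0$, the column \eqref{eq:tame} for $j$
becomes $P_j$ times a unit vector. Hence the image of $\cL_{\Sigma,\fn}$ under
$s_j\mapsto0$ for $j\notin I$ is divisible by $\prod_{j\notin I}P_j$. For
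$I=\varnothing$ the quotient generates $(\cL_\Sigma)$, and we scale $\cL_{\Sigma,\fn}$
so that it equals $\cL_\Sigma$. In general, map the quotient to
$(\La/p^N)[s_i:i\in I]/(s_i^2:i\in I)$, and let
$\partial_I\cL_{\Sigma,\fn}\in\La/p^N$ be the coefficient of $\prod_{i\in I}s_i$.

\begin{definition}
Consider a sequence of data with $k$ primes and levels $N\to\infty$, along which each
$\phi_i$ converges in $\Pi$ and each $\partial_I\cL_{\Sigma,\fn}$ converges in $\La$.
The family of polynomials
\[
 \bL_\Sigma=\sum_I\bigl(\lim\partial_I\cL_{\Sigma,\fn}\bigr)\prod_{i\in I}t_i
 \ \in\La[t_1,\dots,t_k]
\]
is called a \emph{deformation} of $(\cL_\Sigma)_\Sigma$. The limit of $\phi_i$ fixes
$K$, and we write $\sigma_i$ for its image in $\fX$. The deformation is \emph{general}
if the $\sigma_i^+\otimes\sigma_i^-$ generate $\fX^+\otimes_\La\fX^-$ outside $\cZ$.
\end{definition}

By compactness, every sequence of data with $k$ primes and $N\to\infty$ has a convergent
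subsequence. By Lemma \ref{lem:cheb}, the $\sigma_i$ may thus be prescribed freely in
$\mathfrak a\fX$.

Suppose that $p$ splits completely. On inertia at $v\in S_p$, the characters $\psi$ and
$\omega\psi^{-1}$ are $\omega^a$ and $\omega^{1-a}$ for some $a$. These are distinct and
$\Z_p$-valued, so $\Psi^+$ and $\Psi^-$ project to different factors of $\Omega$.
Therefore
\begin{equation}\label{eq:indep}
 \mathfrak a\fX\to\Psi^+(\mathfrak a)\fX^+\times\Psi^-(\mathfrak a)\fX^-
 \quad\text{is surjective.}
\end{equation}
It follows that general deformations exist. Indeed, every deformation becomes general
once suitable further primes are added, and it then remains so.

\begin{remark}\label{rem:katz}
Let $W=W(\bar{\mathbb F}_p)$. The equivariant main conjecture says that
$\cL_{\Sigma,\fn}$ is, up to a unit of $W[\![\Gamma]\!][G]$, the Katz measure of tame
level $\fn$. Here that measure is normalized so that its value at a character $\xi$
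unramified at $\fl_i$ is the primitive value times $1-\xi(\fl_i)/q_i$. A unit multiplies
all the $\partial_I\cL_{\Sigma,\fn}$ by the same element of $W[\![\Gamma]\!]^\times$. So
the conjecture allows one to compute $\bL_\Sigma$ from $L$-values, up to such an
element.

For $d=1$ and $p\ge5$ this is known. Building on \cite{Ru} and \cite{JLK}, Kataoka
\cite[Theorem 1.1]{Ka1} shows that the Fitting ideal of the
$((S\cup\fn)-\{\bar\fp\})$-ramified module over $K_\fn$ is the product of this measure
and a shifted Fitting ideal of the module $\Z_p$. Since $\Z_p$ is pseudo-null, the
second factor is trivial in height one. For $d\ge2$, see \cite{Hs} for one divisibility
in the case $k=0$, under hypotheses.
\end{remark}

\subsection{A determinant formula}

We write $t$ for the diagonal matrix with entries $t_i$.

\begin{proposition}\label{prop:det}
For every deformation there are matrices $C$, $D$, $H$ over $\La$, of sizes
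$(n+2d)\times k$, $k\times(n+d)$ and $k\times k$, and units
$\alpha_\Sigma\in\La_\fq^\times$, such that for all $\Sigma$
\[
 \bL_\Sigma=\alpha_\Sigma\det(1+Ht)\det\bM_\Sigma,\qquad
 \bM=M-Ct(1+Ht)^{-1}D.
\]
The $i$th column $C_i$ of $C$ represents $\sigma_i^+$ in $\coker M$. The $i$th row of
$D$ represents $\rho(\sigma_i^-)$ in $\coker A^{\mathsf t}$, up to a universal sign.
\end{proposition}

\begin{proof}
For a datum in the sequence, reduce the coordinates of $[\phi_i]$ used in
\eqref{eq:tame} modulo $(s_1,\dots,s_k)$. Let $C_i$ be the coordinates along
$(\mathbf g,\mathbf u)$, and let the $i$th column of $H$ be those along the $[\tau_j]$.
The expression in parentheses in \eqref{eq:tame} is congruent to
$P_i+\binom{q_i}{2}s_i\equiv0$ modulo $(\mathfrak b_N,s_i^2)$. Modulo this ideal, the
corresponding column of $M'_\Sigma$ is thus $s_i$ times the coordinates of $[\phi_i]$.
By Lemma \ref{lem:char}, there is $\alpha\in\La^\times$, independent of $I$, with
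\[
 \kappa_\Sigma\,\partial_I\cL_{\Sigma,\fn}\equiv\alpha
 \det\begin{pmatrix}M_\Sigma&C_{\Sigma,I}\\D_I&H_{I,I}\end{pmatrix}\pmod{\mathfrak b_N}.
\]
Pass to a subsequence along which $C$, $D$, $H$ and the units converge. Summing over $I$
gives
\[
 \kappa_\Sigma\bL_\Sigma=\alpha\det\begin{pmatrix}M_\Sigma&C_\Sigma t\\D&1+Ht\end{pmatrix},
\]
and the formula follows on taking the Schur complement. The claim about $C_i$ holds
because $[\phi_i]$ converges to $\sigma_i^+$ in $Y$.

To identify $D_i$, write $\fl$, $\tau$, $\phi$ for $\fl_i$, $\tau_i$, $\phi_i$, and push
\eqref{eq:reln} forward to $Y_\fl$. Fix a finite quotient $Z$ of $\La$, and put
$Z'=\mathrm{Hom}(Z,\mu_{p^\infty})$. Go far enough along the sequence that
$\mathfrak b_NZ=0$, so that $\phi$ acts trivially on $Z$ and $Z'$. By \eqref{eq:gysin},
there is a linear map $h_1\colon\ker(Y_\fl\to Y)\to Z$ with $h_1([\tau])=1$. Let
$\mathcal N=\ker(\Pi_\fl\to\Pi)$, and choose a continuous section $y\mapsto\tilde y$ of
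$\Pi_\fl\to\Pi$ with $\tilde1=1$. Define a cochain $h$ on $\Pi_\fl$ by
$h(x\tilde y)=h_1([x])$ for $x\in\mathcal N$. Then
\[
 h(xg)=h(x)+h(g),\qquad h(gx)=h(g)+\Psi^+(g)h(x)\qquad(x\in\mathcal N,\ g\in\Pi_\fl),
\]
so $dh$ is inflated from a $2$-cocycle $f$ on $\Pi$. Let $\theta\in\rH^2_c(\Pi,Z)$ be
the class of $(f,(h|_{\Pi_v})_v)$.

Lift $w$ to a vector $\tilde w$ of chains on $\Pi_\fl$. The entries of
$\mathbf gA+\mathbf uB+u_0B_0-\partial\tilde w$ lie in the kernel of
$\rC_1(\Pi_\fl,\La)\to\rC_1(\Pi,\La)$. This kernel is topologically spanned by the
$[xg]-[g]$ with $x\in\mathcal N$, so $h$ and $h_1$ agree on it. The class of our vector
in $Y_\fl$ is $-[\tau]D_i$. Hence
\[
 D_i=f(w)-\sum_{j=0}^{2d}h(u_j)B_j-h(\mathbf g)A\quad\text{in }Z^{n+d},
\]
which says that $D_i$ represents $\rho(\theta)$.

Now let $b$ be a $1$-cocycle on $\Pi$ with values in $Z'$. As
$\rH^3(\Pi,\mu_{p^\infty})=0$, we may write $f\cup b=de$. The duality pairing of
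$\theta$ with $b$ is $\sum_{v\in S}\inv_v(h\cup b-e)$. Since $h\cup b-e$ is a cocycle on
$\Pi_\fl$, the reciprocity law shows that this sum equals $-\inv_\fl(h\cup b-e)$. At
$\fl$, the cochains $f$, $b$ and $e$ factor through $\hat\Z$, which has cohomological
dimension one. So $f=dh_0$ there for an unramified cochain $h_0$, and $h_0\cup b-e$ is a
coboundary. Moreover $h-h_0$ is a local homomorphism with value $1$ at $\tau$. The
formula for the tame symbol gives
\[
 \inv_\fl(h\cup b-e)=\inv_\fl((h-h_0)\cup b)=\pm b(\phi)(1),
\]
where $\zeta$ identifies $\mu_{p^\infty}$ with $\mathbb Q_p/\Z_p$. As $\rH^1(\Pi,Z')$ is
finite, $\theta$ is the image of $\pm\sigma_i^-$ far along the sequence. Since $Z$ was
arbitrary, the claim follows.
\end{proof}

\section{Reflection-type theorems in higher codimension}\label{s:main}

\subsection{The completely split setting}

Let $\bJ$ be the ideal generated by the $\bL_\Sigma$ for all CM types $\Sigma$. We
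attach the zero cycle to the unit ideal, and we let $e(t,\,\cdot\,)$ denote the
multiplicity with respect to $t_1,\dots,t_k$ (see the Appendix).

\begin{theorem}\label{thm:main}
Suppose that $p$ splits completely in $E$, and let $(\bL_\Sigma)$ be a general
deformation. Let $\fq\notin\cZ$ be any prime of $\La$, and set
$\bR=\La[t_1,\dots,t_k]_{(\fq,t_1,\dots,t_k)}$. Then $\bR/\bJ$ has codimension at least
$d+1$, and
\[
 c_{d+1}(\bR/\bJ)=[\fP^+]+[\fP^-],
\]
where each $\fP^\pm$ is a prime of height $d+1$ or the unit ideal. They are distinct if
both are prime, and they have the following properties.
\begin{itemize}
\item[(a)] The image of $\fP^\pm$ under $t\mapsto0$ is $\Fitt(X_\fq^\pm)$.
\item[(b)] Let $\fq$ have height $d+1$. Then $\bR/(\fP^\pm,t)$ has finite length if and
only if $X^\pm_\fq$ does, and in that case
\[
 e(t,\bR/\fP^\pm)=\length X_\fq^\pm.
\]
In particular, \eqref{eq:new} holds outside $\cZ$ whenever either side is defined.
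\item[(c)] Let $\Sigma_0$ and $\Sigma_1$ be CM types differing in one prime. Let
$\fQ^\pm$ be the intersection of the minimal primes of
$(\bL_{\Sigma_0},\bL_{\Sigma_1})\bR$ not contained in $\fP^\pm$. Then
\[
 X_\fq^\pm\cong\frac{\fQ^\pm+\fP^\pm}{\fP^\pm}\otimes_\bR\La_\fq.
\]
\end{itemize}
\end{theorem}

If $\cZ$ is empty, one may take $\fq$ to be the maximal ideal, and no information is
lost by localizing.

\begin{proof}
Let $\bM$ be as in Proposition \ref{prop:det}, and let $\mathbf A$ be its first $n$
rows. In $\bR$, each $\bL_\Sigma$ is a unit multiple of $\det\bM_\Sigma$. Write $I_r$
for the ideal of $r\times r$ minors, and set
\begin{equation}\label{eq:four}
\begin{aligned}
 \fP^+&=I_n(\mathbf A),&\qquad \fQ_0^+&=I_{n+d}(\bM_{\Sigma_0\cup\Sigma_1}),\\
 \fP^-&=I_{n+d}(\bM),& \fQ_0^-&=I_{n+d-1}(\bM_{\Sigma_0\cap\Sigma_1}).
\end{aligned}
\end{equation}
Part (a) is then Proposition \ref{prop:pres}.

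We next show that $\bM$ behaves like a generic matrix. Let $y$ and $y'$ be matrices of
new variables, of sizes $(n+d)\times(n+d)$ and $(n+2d)\times n$. Let $\bR'$ be the
localization of $\bR[y,y']$ at $(\fq,t,y,y')$, and put
\[
 \bM'=(\bM+y'\mathbf A)(1+y).
\]
Its linear part is $-\sum_it_iC_iD_i+y'A+My$. The module of all
$(n+2d)\times(n+d)$ matrices, modulo those of the form $y'A+My$, is
$\coker M\otimes\coker A^{\mathsf t}$. By Propositions \ref{prop:pres} and
\ref{prop:det}, this is $\fX^+\otimes\fX^-$ at $\fq$, and the class of $C_iD_i$ is
$\pm\sigma_i^+\otimes\sigma_i^-$. As the deformation is general, the linear part is
surjective at $\fq$. Let $z$ be a generic matrix of the same size. By the Jacobian
criterion, the $\La$-algebra map $\La[z]\to\bR'$, $z\mapsto\bM'$, is essentially smooth.

For every $T$, the matrices $\bM'_T$ and $\bM_T$ differ by invertible row and column
operations. So the ideals \eqref{eq:four}, the ideal $\bJ$, and the ideal
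$(\bL_{\Sigma_0},\bL_{\Sigma_1})$ have the same extensions to $\bR'$ as their analogues
for $z$. An essentially smooth map preserves heights, generic reducedness, normality and
the Cohen--Macaulay property, and a normal local ring is a domain. Hence a prime of
$\La[z]$ with normal quotient extends either to the unit ideal of $\bR'$ or to a prime
of the same height, which by going-down contracts to the original prime.

We may therefore transport Lemmas \ref{lem:generic} and \ref{lem:types} to $\bR'$, and
descend them along the faithfully flat map $\bR\to\bR'$. This proves the assertions
preceding (a), together with the following two facts.
\begin{itemize}
\item If $\fP^\pm$ is prime, then $\mathbf X^+=\coker\mathbf A$, respectively
$\mathbf X^-=\coker\bM^{\mathsf t}$, is a Cohen--Macaulay module of rank one over
$\bR/\fP^\pm$, and $\fQ_0^\pm\not\subset\fP^\pm$.
\item The minimal primes of $(\bL_{\Sigma_0},\bL_{\Sigma_1})$ are the proper ideals
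among $\fQ_0^+$ and $\fQ_0^-$.
\end{itemize}

If $\fP^\pm$ is the unit ideal, then $X_\fq^\pm=0$ and there is nothing more to prove,
so suppose that it is prime. We have $\mathbf X^\pm/t\mathbf X^\pm=X_\fq^\pm$. The first
claim of (b) follows from (a), and Lemma \ref{lem:mult} gives
$e(t,\bR/\fP^\pm)=e(t,\mathbf X^\pm)=\length X^\pm_\fq$.

For (c), note that $\fQ_0^+\subset\fP^-$, and that $\fQ_0^-\subset\fP^+$ by Laplace
expansion. Hence $\fQ^\pm=\fQ_0^\pm$. Consider the maps
\[
 x\mapsto\det\Bigl(\bM_{\Sigma_0\cup\Sigma_1}\Bigm|\begin{matrix}x\\0\end{matrix}\Bigr)
 \quad(x\in\bR^n),\qquad
 r\mapsto\det\begin{pmatrix}\bM_{\Sigma_0\cap\Sigma_1}\\r\end{pmatrix}
 \quad(r\in\bR^{n+d}).
\]
The maximal minors of $\bM_{\Sigma_0\cup\Sigma_1}$ that involve all rows of $\mathbf A$
lie in $\fP^+$. So, modulo $\fP^+$, the first map kills the columns of $\mathbf A$ and
has the same image as $\fQ^+$. The second map has image $\fQ^-$ and sends the rows of
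$\bM$ into $\fP^-$. We obtain surjections
$\mathbf X^\pm\to(\fQ^\pm+\fP^\pm)/\fP^\pm$. Over the domain $\bR/\fP^\pm$ the source is
torsion-free of rank one and the target is a nonzero ideal, so they are isomorphisms.
Setting $t=0$ gives (c).
\end{proof}

\begin{remark}
One cannot in general replace $c^{\rm an}_{d+1}$ by the cycle of the undeformed ideal.
Let $\fq$ be as in (b), with $X_\fq^\pm$ of finite length. Lemma \ref{lem:mult} gives
\[
 \length X^+_\fq+\length X_\fq^-\le\length\La_\fq/(\cL_\Sigma)_\Sigma.
\]
For $d=1$ equality holds, because $\bJ$ is a complete intersection. For $d\ge2$ the
inequality is strict whenever $X_\fq^+$ and $X_\fq^-$ are both nonzero. Otherwise
$\bR/\bJ$ would be Cohen--Macaulay, and Hartshorne's connectedness theorem \cite{Ha}
would force $\fP^++\fP^-$ to have height $d+2$. But the height is at least $2d+1$: for a
generic matrix, the conditions $xA=0$ and $Mx'=0$ are $2n+3d-1$ independent linear
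conditions, and $(x,x')$ varies in $\mathbb P^{n-1}\times\mathbb P^{n+d-1}$.
\end{remark}

\subsection{Steinberg symbols}

We return to an arbitrary ordinary $p$. Let $\Sigma_0$ be a CM type containing distinct
primes $v_1,\dots,v_m$ of degree one, with $m\ge1$. Let $\Sigma_a$ be obtained from
$\Sigma_0$ by conjugating $v_1,\dots,v_a$. For $0\le a<b\le m$, put
\[
 X^+_{a,b}=X^+_{\Sigma_a\cap\Sigma_b},\qquad X^-_{a,b}=X^-_{\bar\Sigma_a\cap\bar\Sigma_b}.
\]
For $\epsilon\in\{+,-\}^m$, let $\mathfrak F_\epsilon$ be the sum of the ideals
$\Fitt(X^{\epsilon_b}_{a,b})$ over all $a<b$ with $\epsilon_{a+1}=\dots=\epsilon_b$.

\begin{theorem}\label{thm:symbol}
Let $\fq\notin\cZ$ be a prime of height $m+1$ at which
$\La/(\cL_{\Sigma_0},\dots,\cL_{\Sigma_m})$ has finite length. Then
\[
 \length\La_\fq/(\cL_{\Sigma_0},\dots,\cL_{\Sigma_m})
 =\sum_{\epsilon\in\{+,-\}^m}\length(\La/\mathfrak F_\epsilon)_\fq.
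\]
The two constant vectors $\epsilon$ contribute the lengths of $X^+_{0,m}$ and
$X^-_{0,m}$ at $\fq$. For $m=d$ these modules are $X^+$ and $X^-$.
\end{theorem}

Outside $\cZ$, the case $m=1$ is \cite[Theorem C]{EP}.

\begin{proof}
Let $\nu=n+d$. Form a square matrix $z_0$ of size $\nu+m$ by bordering $M_{\Sigma_0}$ as
follows. The $a$th new column is the unit vector in the row of $v_a$, the $a$th new row
is the row of $B$ belonging to $\bar v_a$, and the new corner is zero. For
$0\le a,b\le m$, column operations turn the upper left $(\nu+a)\times(\nu+b)$ block of
$z_0$ into the direct sum of an identity matrix and $M_T$, where
\[
 T=(\Sigma_0-\{v_1,\dots,v_b\})\cup\{\bar v_1,\dots,\bar v_a\}.
\]
This set is $\Sigma_a\cap\Sigma_b$ if $a\le b$, and $\Sigma_a\cup\Sigma_b$ if $a\ge b$.
By Proposition \ref{prop:pres}, the substitution $z\mapsto z_0$ therefore carries the
ideals $(f_a)$ and $\mathfrak I_\epsilon$ of Lemma \ref{lem:schubert} to
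$\cL_{\Sigma_a}\La_\fq$ and $\mathfrak F_\epsilon\La_\fq$.

Localize $\La[z]$ at $(\fq,z-z_0)$, and take multiplicities with respect to the entries
of $z-z_0$ in the identity of Lemma \ref{lem:schubert}. All the quotient rings involved
are Cohen--Macaulay, so by Lemma \ref{lem:mult} these multiplicities are the lengths in
the statement. For constant $\epsilon$, the module $X^\pm_{0,m}$ is a quotient of each
$X^\pm_{a,b}$, so $\mathfrak F_\epsilon=\Fitt(X^\pm_{0,m})$. The last part of
Lemma \ref{lem:generic} now applies.
\end{proof}

\begin{remark}
Suppose that the $\cL_{\Sigma_a}$ form a regular sequence. Place the Steinberg symbol
$\{\cL_{\Sigma_0},\dots,\cL_{\Sigma_m}\}$ at each chain of primes
$\xi_0\subset\dots\subset\xi_m$ in which $\xi_a$ is minimal over
$(\cL_{\Sigma_0},\dots,\cL_{\Sigma_{a-1}})$. For $b\ge a$, the element $\cL_{\Sigma_b}$
is a unit at $\xi_a$. Up to a fixed sign, the iterated tame symbol at a prime
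$\xi_{m+1}$ is therefore $\prod_a\mathrm{ord}_{\xi_{a+1}}(\cL_{\Sigma_a}\bmod\xi_a)$.
The sum of these products over all chains is the length at $\xi_{m+1}$ of
$\La/(\cL_{\Sigma_0},\dots,\cL_{\Sigma_m})$. So this element or its inverse is a
characteristic symbol of that module in the sense of \cite[\S2.4]{BCG}.
\end{remark}

\subsection{The ordinary setting}

The next result needs no primes of degree one. Write
$\mathcal H=\rH^2_{\rm Iw}(K,\Z_p(1))$, so that $\mathcal H^-=\rH^2(\Pi,\La)$. By the
proof of Proposition \ref{prop:pres} and by symmetry, $\mathcal H^\pm$ agrees with
$X^\pm$ outside $\cZ$.

\begin{theorem}\label{thm:wronskian}
Let $\Sigma$ be a CM type. There is a unique $\La$-bilinear pairing
$\langle\ ,\ \rangle\colon\fX^+\times\fX^-\to Q$ such that every one-variable
deformation satisfies
\[
 \langle\sigma_1^+,\sigma_1^-\rangle=
 \frac{\bL_{\bar\Sigma}'(0)}{\cL_{\bar\Sigma}}-\frac{\bL_\Sigma'(0)}{\cL_\Sigma}.
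\]
Let $\mathfrak W$ be the fractional ideal generated by the elements
$\cL_\Sigma\cL_{\bar\Sigma}\det(\langle x_i,y_j\rangle)_{1\le i,j\le d}$, for
$x_i\in\fX^+$ and $y_j\in\fX^-$.
\begin{itemize}
\item[(a)] Outside $\cZ$, we have $\mathfrak W=\Fitt(X^+)\Fitt(X^-)$.
\item[(b)] If $\psi\ne1,\omega$, then
$\mathfrak W=\Fitt(\mathcal H^+)\Fitt(\mathcal H^-)$ as ideals of $\La$.
\item[(c)] Suppose that $X^+$ is pseudo-null, and fix linearly independent
$x_1,\dots,x_d$. As the $y_j$ vary, the determinants divided by their greatest common
divisor generate $\Fitt(X^+)$ outside $\cZ$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that a pairing vanishes on all $(\sigma^+,\sigma^-)$ with
$\sigma\in\mathfrak a\fX$. Then
$\langle\sigma^+,\tau^-\rangle=-\langle\tau^+,\sigma^-\rangle$ for
$\sigma,\tau\in\mathfrak a\fX$. Replacing $\sigma$ by $\gamma\sigma$, where
$\Psi^+(\gamma)\ne\Psi^-(\gamma)$, shows that both sides vanish. As
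$\Psi^\pm(\mathfrak a)\ne0$, the pairing is zero. This proves uniqueness.

Fix $\fq\notin\cZ$. For a column $c\in\La^{n+2d}$ and a row $r\in\La^{n+d}$, put
\[
 \beta(c,r)=r\bigl(M_\Sigma^{-1}c_\Sigma-M_{\bar\Sigma}^{-1}c_{\bar\Sigma}\bigr).
\]
This vanishes if $c$ is a column of $M$ or $r$ is a row of $A$. Through $\rho$, it
therefore defines a pairing on $\fX^+\times\fX^-$. For $k=1$,
Proposition \ref{prop:det} gives
\[
 \bL_\Sigma=\cL_\Sigma\bigl(1+(H-DM_\Sigma^{-1}C_\Sigma)t\bigr),
\]
and likewise for $\bar\Sigma$ with the same $H$. So $\pm\beta$ is the required pairing.

Let $c$ consist of $d$ columns $c_i$, and let $r$ consist of $d$ rows $r_j$. We claim
that
\begin{equation}\label{eq:factor}
 \det M_\Sigma\,\det M_{\bar\Sigma}\,\det(\beta(c_i,r_j))
 =\pm\det(M\mid c)\,\det\begin{pmatrix}A\\r\end{pmatrix}.
\end{equation}
Both sides are alternating $d$-forms on each of the $d$-dimensional spaces
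$Q\otimes\coker M$ and $Q\otimes\coker A^{\mathsf t}$, so it suffices to check one
nonzero value. Take the $r_j$ to be the rows of $B$ belonging to $\Sigma$, and the $c_i$
to be the unit vectors in those rows. Then $\beta(c_i,r_j)=\delta_{ij}$, and the
determinants on the right are $\pm\det M_{\bar\Sigma}$ and $\det M_\Sigma$. This proves
\eqref{eq:factor}. As $c$ and $r$ vary, the two determinants on the right generate
$I_{n+d}(M)$ and $I_n(A)$. Parts (a) and (c) now follow from
Proposition \ref{prop:pres}.

If $\psi\ne1,\omega$, then $\partial\colon Y\to\La$ is surjective, so $\fX^+$ is a
summand of $Y$ and has a resolution $0\to\La^a\to\La^{a+d}\to\fX^+\to0$. Augmenting its
matrix by $d$ columns gives an alternating $d$-form on $\fX^+$, whose values generate
$\Fitt\Ext^1(\fX^+,\La)=\Fitt(\mathcal H^-)$. The same holds with the signs exchanged.
Such forms are unique up to scalars, so
$\mathfrak W=\lambda\Fitt(\mathcal H^+)\Fitt(\mathcal H^-)$ for some
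$\lambda\in Q^\times$. By (a), $\lambda$ is a unit at every height one prime, hence a
unit.
\end{proof}

\subsection{The imaginary quadratic setting}

Let $d=1$. By Remark \ref{rem:katz}, for $p\ge5$ the following is an unconditional
statement about Katz $p$-adic $L$-functions.

\begin{cor}
Let $E$ be imaginary quadratic, and suppose that $p=\fp\bar\fp$ splits in $E$.
\begin{itemize}
\item[(a)] For every $\psi$, formula \eqref{eq:wr} holds outside $\cZ$. In particular,
the greatest common divisor of the Wronskians is a characteristic power series of
$X^+\oplus X^-$.
\item[(b)] Suppose that $\psi$ differs from $1$ and $\omega$ on the decomposition groups
at $\fp$ and $\bar\fp$. For a general deformation and the maximal ideal $\fq$, we have
$(\bL_\fp,\bL_{\bar\fp})\bR=\fP^+\cap\fP^-$ and
\[
 X^\pm\cong\bigl(\fP^\mp/(\bL_\fp,\bL_{\bar\fp})\bigr)\otimes_\bR\La.
\]
\end{itemize}
\end{cor}

\begin{proof}
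Part (a) follows from Theorem \ref{thm:wronskian}(a) and \eqref{eq:indep}. In (b), the
ideal $\bJ\bR$ is the unit ideal or a complete intersection, hence unmixed. By
Theorem \ref{thm:main} it equals $\fP^+\cap\fP^-$. For $d=1$ we have
$\fQ_0^\pm=\fP^\mp$, so part (c) of that theorem gives the isomorphism.
\end{proof}

\begin{remark}\label{rem:trivial}
For $d=1$, the terms of \eqref{eq:old} are also easily separated on $\cZ$. If a height
two prime $\fq$ contains $I_v^+$, then $\Psi^+\bmod\fq$ is a character of finite order
in characteristic zero. Leopoldt's conjecture holds for abelian extensions of $E$
\cite{Br}, so $\mathcal H^-_\fq=0$. Since $X$ embeds in $\mathcal H$
\cite[\S\S4.1, 5.2]{BCG}, we get $X^-_\fq=0$. Thus the whole multiplicity of $\fq$ in
\eqref{eq:old} belongs to $X^+$. The same holds with the signs exchanged.
\end{remark}

\appendix
\section{Results on determinantal ideals}

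We first recall two standard facts. For the first, see \cite[\S4.7]{BH}.

\begin{applemma}\label{lem:mult}
Let $R$ be a regular local ring of dimension $h+k$, and let $x=(x_1,\dots,x_k)$ lie in
its maximal ideal. Let $V$ be a finitely generated module with $V/xV$ of finite length.
Then the multiplicity $e(x,V)$, taken to be zero if $\dim V<k$, is an additive function
of the cycle $c_h(V)$. We have $e(x,V)\le\length V/xV$. If $\dim V=k$, equality holds if
and only if $V$ is Cohen--Macaulay.
\end{applemma}

\begin{applemma}[Hochster--Eagon, Buchsbaum--Rim]\label{lem:generic}
Let $z$ be a generic $a\times b$ matrix over $\La$, with $a\le b$. For $1\le r\le a$,
the ideal $I_r(z)$ is prime of height $(a-r+1)(b-r+1)$, with normal Cohen--Macaulay
quotient. The module $\coker z$ is Cohen--Macaulay of rank one over $\La[z]/I_a(z)$.
Consequently, if $\fq$ has height $b-a+1$ and an $a\times b$ matrix $z_0$ over $\La_\fq$
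has cokernel of finite length, this length equals that of $\La_\fq/I_a(z_0)$.
\end{applemma}

\begin{proof}
See \cite[\S\S2, 5, 6]{BV}. The last claim follows from Lemma \ref{lem:mult}, applied to
the entries of $z-z_0$.
\end{proof}

We shall use the following criterion. Let $\fP$ be a prime of height $h$ in a polynomial
ring over $\La$. If $h$ elements of $\fP$ have linearly independent differentials at some
$\La$-point of $V(\fP)$, then they are independent in the cotangent space at $\fP$, so
they generate $\fP$ locally at $\fP$.

\begin{applemma}\label{lem:types}
Let $z$ be a generic $(n+2d)\times(n+d)$ matrix whose last $2d$ rows are indexed by
$v_1,\bar v_1,\dots,v_d,\bar v_d$. Let $J$ be generated by the $\det z_\Sigma$, where
$\Sigma$ contains one index from each pair. Define $\fP^\pm$ and $\fQ_0^\pm$ as in
\eqref{eq:four}. Then $J$ has height $d+1$, and
\[
 c_{d+1}(\La[z]/J)=[\fP^+]+[\fP^-].
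\]
Moreover, $\fQ_0^\pm\not\subset\fP^\pm$, and the minimal primes of
$(\det z_{\Sigma_0},\det z_{\Sigma_1})$ are $\fQ_0^+$ and $\fQ_0^-$.
\end{applemma}

\begin{proof}
The primes $\fP^\pm$ have height $d+1$ and contain $J$. Let $\mathfrak r\supset J$ be a
prime not containing $\fP^+$. Over its residue field, row vectors modulo the first $n$
rows form a space of dimension $d$. In that space, no choice of one row from each pair
is linearly independent. By Rado's theorem \cite{Ra}, some $r$ of the pairs span a
subspace of dimension less than $r$. If $T$ is their union, then $\mathfrak r$ contains
$I_{n+r}(z_T)$, which has height $(r+1)(d-r+1)$. For $r=d$ this ideal is $\fP^-$. For
$1\le r<d$ its height is at least $2d\ge d+2$. So $\fP^\pm$ are the only minimal primes
of $J$ of height at most $d+1$.

We may suppose that $\Sigma_0=\{v_1,\dots,v_d\}$ and that $\Sigma_1$ contains
$\bar v_1$. To compute the multiplicities, we exhibit a point on each component.

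For $\fP^+$, let $e_0,\dots,e_d$ be the last $d+1$ unit row vectors. Take the first
$n-1$ rows to be the other unit vectors, and take the $n$th row to be $\sum x_je_j$. Let
the rows $v_i$ and $\bar v_i$ be $e_i$ and $e_0$. The point $x=0$ lies on $V(\fP^+)$ but
not on $V(\fQ_0^+)$. The determinant for $\Sigma_0$ is $\pm x_0$, and the determinant
for the type obtained by conjugating $v_i$ is $\pm x_i$.

For $\fP^-$, take the first $n$ rows to be the first $n$ unit vectors. Let
$f_1,\dots,f_{d-1}$ be the standard basis of $\Z^{d-1}$, and put $f_d=-\sum_{i<d}f_i$.
For $v\in\{v_i,\bar v_i\}$, let the row $v$ be $(0,f_i,x_v)$. The point $x=0$ lies on
$V(\fP^-)$ but not on $V(\fQ_0^-)$. The determinants are $\pm\sum_{v\in\Sigma}x_v$, and
these linear forms span a space of dimension $d+1$.

By the criterion above, both multiplicities are one. The primes $\fP^\pm$ are distinct,
since $\fQ_0^+\subset\fP^-$. The final claim is the case $d=1$, applied to
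$z_{\Sigma_0\cup\Sigma_1}$ with $z_{\Sigma_0\cap\Sigma_1}$ as its upper block.
\end{proof}

Now let $z$ be a generic square matrix of size $\nu+m$, with $\nu,m\ge1$. For
$0\le a,b\le m$, let $\mathfrak I_{a,b}$ be the ideal of maximal minors of its upper
left $(\nu+a)\times(\nu+b)$ block, and let $f_a$ be the determinant generating
$\mathfrak I_{a,a}$. For $\epsilon\in\{+,-\}^m$, let $\mathfrak I_\epsilon$ be the sum,
over all $a<b$ with $\epsilon_{a+1}=\dots=\epsilon_b$, of $\mathfrak I_{a,b}$ if this
sign is $+$ and of $\mathfrak I_{b,a}$ if it is $-$. It contains every $f_a$.

\begin{applemma}\label{lem:schubert}
The $\mathfrak I_\epsilon$ are distinct primes of height $m+1$ with Cohen--Macaulay
quotients. The ideal $(f_0,\dots,f_m)$ has height $m+1$, and
\[
 c_{m+1}\bigl(\La[z]/(f_0,\dots,f_m)\bigr)=\sum_\epsilon[\mathfrak I_\epsilon].
\]
\end{applemma}

\begin{proof}
The matrix of a permutation $\pi$ has its nonzero entries at the positions $(j,\pi(j))$.
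The Schubert determinantal ideal of $\pi$ is generated by the minors expressing that
each upper left block of $z$ has rank at most that of the same block of $\pi$. Over any
field it is prime, its height is the length of $\pi$, and its quotient is
Cohen--Macaulay \cite[Proposition 3.3]{Fu}. These minors form a Gr\"obner basis over
every field \cite[Theorem B]{KM}, so the quotient is flat over $\Z$. The same assertions
therefore hold over $\La$.

Let $\pi_\epsilon$ be the cycle that starts at $\nu$, ascends through the $\nu+i$ with
$\epsilon_i=-$ to $\nu+m+1$, and descends through the other $\nu+i$ back to $\nu$. The
$\pi_\epsilon$ are exactly the products, in some order, of the transpositions $(j,j+1)$
for $\nu\le j\le\nu+m$. Each has length $m+1$. For $a\le b$, the
$(\nu+a)\times(\nu+b)$ block of $\pi_\epsilon$ has a zero row if and only if an
ascending step leads from at most $\nu+a$ to beyond $\nu+b$. This happens exactly when
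$\epsilon_{a+1}=\dots=\epsilon_b=+$, and there is then only one such row. The transposed
statement holds with the sign $-$, and all other upper left blocks have full rank. Thus
$\mathfrak I_\epsilon$ is the Schubert determinantal ideal of $\pi_\epsilon$, which
proves the first claim.

Any matrix over a field has the same upper left ranks as a corner of some larger
permutation matrix $\pi$. If $f_a$ vanishes on it, then $\pi$ does not preserve
$\{1,\dots,\nu+a\}$, so $(\nu+a,\nu+a+1)$ occurs in every reduced word for $\pi$. If all
the $f_a$ vanish, the subword property gives $\pi\ge\pi_\epsilon$ in the Bruhat order
for some $\epsilon$. The matrix then lies on $V(\mathfrak I_\epsilon)$. Hence the
$\mathfrak I_\epsilon$ are the minimal primes of $(f_0,\dots,f_m)$.

Finally, the square block of size $\nu+a$ of $\pi_\epsilon$ has one zero row $i$ and one
zero column $j$, and $\max(i,j)=\nu+a$. At this point of $V(\mathfrak I_\epsilon)$ we
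have $df_a=\pm dz_{ij}$. These differentials are independent, so each multiplicity is
one.
\end{proof}

\end{document}
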